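\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}

\begin{document}

\title{On Enriques surfaces with cusps in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible families of Enriques surfaces with any given number of disjoint A$_2$-configurations, in every characteristic. For four configurations there are two families outside characteristics $2$ and $3$, one in characteristic $3$, and four in characteristic $2$. We also find all fundamental groups of the corresponding open surfaces, and we show that every such configuration lifts to characteristic zero.
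\end{abstract}

\maketitle

\section{Introduction}

We classify the Enriques surfaces with $n$ cusps, that is, with $n$ disjoint A$_2$-configurations of smooth rational curves, over an algebraically closed field $k$ of any characteristic $p\geq 0$. The Hodge index theorem gives $n\leq4$. For $k=\mathbb C$ and $n=4$, Rams and Sch\"utt proved that there are exactly two irreducible families, both of dimension two \cite[Thm.~1.1]{RS}. We remove both restrictions. Recall that for $p=2$ there are three classes of Enriques surfaces: classical, ordinary and supersingular, with $\Pic^\tau=\ZZ/2$, $\mu_2$ and $\alpha_2$.

\begin{thm}\label{main}
Fix $n$ and, if $p=2$, one of the three classes. The Enriques surfaces with $n$ cusps form exactly one irreducible family for each root lattice $R$ in the corresponding column of the table
\begin{equation}\label{table}
\begin{array}{c||c|c|c|c}
n&1&2&3&4\\ \hline
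R&A_2&2A_2&3A_2,\ \ E_6&4A_2\ \ (p\neq3),\ \ E_6+A_2
\end{array}
\end{equation}
The generic member has an elliptic fibration whose reducible fibres have root lattice $R$. Each family has dimension $10-2n$, or $9-2n$ in the supersingular class. Every supersingular surface with $n$ cusps is a specialisation both of classical and of ordinary surfaces with $n$ cusps.
\end{thm}

\begin{cor}\label{four}
The Enriques surfaces with four cusps form exactly two irreducible families if $p\neq2,3$, exactly one if $p=3$, and exactly four if $p=2$. All have dimension two.
\end{cor}

Our second result concerns the \'etale fundamental group of the complement of the configuration. Over $\mathbb C$ these groups were found by Keum and Zhang \cite{KZ}, with the case $n=4$ corrected and completed in \cite{RS}. Note that $\pi_1(S)=\ZZ/2$, except that classical and supersingular surfaces in characteristic $2$ are simply connected.

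\begin{thm}\label{groups}
Let $\cA$ be a configuration of $n$ cusps on an Enriques surface $S$. Then $\pi_1(S\setminus\cA)$ is one of the following groups:
\[
\begin{array}{l|c|c}
&\pi_1(S)=\ZZ/2&\pi_1(S)=1\\ \hline
n\leq2\text{ or }p=3&\ZZ/2&1\\
n=3,\ p\neq3&\ZZ/2,\ \ \ZZ/6,\ \ \mathfrak S_3&1,\ \ \ZZ/3\\
n=4,\ p\neq3&\ZZ/6,\ \ \ZZ/6\times\ZZ/3,\ \ \mathfrak S_3\times\ZZ/3&\ZZ/3,\ \ (\ZZ/3)^2
\end{array}
\]
Each group occurs in every characteristic and class to which its entry applies.
\end{thm}

The main content of both theorems lies in positive characteristic. Over $\mathbb C$, Shimada has classified all ADE-configurations up to a lattice-theoretic equivalence \cite{Sh}. For $p>0$, the closest earlier work is that of Sch\"utt on configurations of rank nine \cite{S1,S2}. It includes the types $A_3+3A_2$ and $A_5+2A_2$, which contain four cusps.

As in \cite{KZ,RS}, we use reflections to move the cusps into the fibres of a genus one fibration. We then compare an upper bound for the number of moduli of the torsors with a lower bound from deformation theory. Most of the work is in characteristic $2$, where double fibres may be wild or additive. There we adapt the Artin--Schreier base changes of \cite{S2} and the quotients by vector fields of \cite{KK,Sr}.

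Section \ref{s:pre} collects the tools. Theorem \ref{main} is proved in Section \ref{s:fam} and Theorem \ref{groups} in Section \ref{s:pi}. In Section \ref{s:mod} we lift all configurations to characteristic zero, and we show that the two families with four cusps merge in characteristic $3$.

\medskip
\noindent{\it Convention:} Root lattices are negative definite. We put $\eps=1$ for supersingular Enriques surfaces in characteristic $2$, and $\eps=0$ otherwise.

\section{Preliminaries}\label{s:pre}

\subsection{Families and numbers of moduli}\label{ss:tau}

We work over an algebraically closed field $K$ of uncountable transcendence degree over $k$. Objects are \emph{conjugate} if they are isomorphic up to the action of $\operatorname{Aut}(K/k)$. The \emph{number of moduli} $\tau$ of an object is the least transcendence degree over $k$ of an algebraically closed field of definition.

A surface $S$ is a \emph{specialisation} of $S'$ if, up to conjugacy, $S'$ is the geometric generic fibre and $S$ is a geometric fibre of a smooth projective family over an integral $k$-variety. A collection of surfaces \emph{forms exactly $m$ irreducible families} if it has $m$ members, none a specialisation of another, such that every member is a specialisation of one of them. These are the generic members, and their numbers of moduli are the dimensions. In other words, we count irreducible components of a locus in the moduli stack.

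The line bundles, $(-2)$-curves and genus one fibrations of an Enriques surface $S$ descend to every algebraically closed field of definition. Embed $S$ in $\PP^N$ by a complete linear system, and put $g=\dim\operatorname{PGL}_{N+1}$. The stabiliser of $S$ is finite, since $S$ is not ruled and has trivial Albanese variety. So the closure over $k$ of its orbit in the Hilbert scheme has dimension
\begin{equation}\label{orbit}
\tau(S)+g,
\end{equation}
and likewise for $S$ with marked curves. This has three consequences.
\begin{itemize}
\item Under specialisation $\tau$ drops, unless the two surfaces are conjugate.
\item Marking a sufficiently generic fibre of a fibration raises $\tau$ by one.
\item If data defined over an algebraically closed field $K_0$ of finite transcendence degree determine $S$ up to countably many choices, compatibly with $\operatorname{Aut}(K/K_0)$, then $S$ is defined over $K_0$.
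\end{itemize}

\subsection{Genus one fibrations}\label{ss:ell}

We recall some facts from \cite[Ch.~V]{CD}. Primitive nef isotropic classes in $\Num(S)\cong U+E_8$ correspond to genus one fibrations $S\to\PP^1$. These are elliptic unless $S$ is simply connected. All multiple fibres are double, say $2H$, and they are as follows:
\begin{equation}\label{double}
\begin{array}{l|c|l}
S&\text{number}&H\\ \hline
p\neq2&2&\text{smooth or multiplicative}\\
\text{classical},\ p=2&2&\text{smooth ordinary or additive}\\
\text{ordinary}&1&\text{smooth ordinary or multiplicative}\\
\text{supersingular}&1&\text{smooth supersingular or additive}
\end{array}
\end{equation}
The Jacobian $J$ is a rational surface with the same fibre types \cite[Thm.~6.6]{LLR}. We write $R\subset E_8$ for the root lattice of its reducible fibres and $r$ for the rank of $R$. Its Mordell--Weil group is $E_8/R$.

Let $J$ be a rational elliptic surface with section and with generic fibre $E$. Ogg--Shafarevich theory \cite[\S5.4]{CD} gives
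\begin{equation}\label{OS}
H^1(K(t),E)\cong\bigoplus_{v\in\PP^1}H^1(K(t)_v,E),
\end{equation}
and the order of a local class is the multiplicity of the fibre. Let $X$ be the relatively minimal model of a torsor whose multiple fibres $2H_i$ are all double. Let $\omega$ be the invariant differential and $F$ a fibre. The form $dt\wedge\omega$ shows that
\[
K_X\sim-F+\sum\delta_iH_i .
\]
Here $\delta_iH_i$ is the divisor of $dt\wedge\omega$ near $H_i$, computed with a local parameter $t$ and a local minimal Weierstrass equation. As $X$ has Euler number $12$, it is an Enriques surface if and only if $\sum\delta_i=2$.

For $p=2$, the coefficient $a_1$ of a global Weierstrass equation of $J$ is a linear form on $\PP^1$. It vanishes exactly at the supersingular and the additive fibres.

\subsection{Reflections}

Let $\cA$ be a configuration of $n$ cusps, spanning $M\cong nA_2$ in $\Num(S)$. Since $4A_2\subset E_8$, Witt's theorem shows that $M^\perp$ contains isotropic vectors. If $M'\cong4A_2$ is any sublattice of $\Num(S)$, then the discriminant group of the plane $M'^\perp$ is $3$-elementary of square order. Hence
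\begin{equation}\label{plane}
M'^\perp\cong U\quad\text{or}\quad M'^\perp\cong U(3),
\end{equation}
and $M'$ has index $9$ or $3$, respectively, in its primitive closure.

Let $W$ be the group generated by the reflections in $(-2)$-curves. The next lemma is used in \cite{KZ}. In \cite[\S2.3]{RS} it is proved for $n=4$ over $\mathbb C$, up to multiples of a half-fibre.

\begin{lemm}\label{reflect}
Let $e\in M^\perp$ be primitive, isotropic and effective. There is $w\in W$ such that $w(e)$ is nef and $w(\cA)$ consists of fibre components of the associated fibration.
\end{lemm}

\begin{proof}
Let $\Delta$ be the union of the $W$-orbits of the $(-2)$-curves. As in any root system, each element of $\Delta$ is up to sign a non-negative integral combination of these curves. Some nef class is orthogonal to the curves of $\cA$ and to no others: add to an ample class a suitable positive rational combination of $\cA$. Therefore $\Delta\cap M_\QQ$ is the root system of $M$.

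Choose $h\in M^\perp$ in the positive cone, orthogonal to no root outside $M_\QQ$. For an ample class $L$, choose $w$ with $(L.w(e),L.w(h))$ lexicographically minimal. Then $w(e)$ is nef, and $w(h).C\geq0$ for each $(-2)$-curve $C$ with $w(e).C=0$. So each root of $w(M)$ is up to sign a non-negative combination of the $(-2)$-curves orthogonal to both $w(e)$ and $w(h)$. These curves lie in $w(\Delta\cap M_\QQ)$, so they are a base of the root system of $w(M)$. An element of their Weyl group, which fixes $w(e)$, takes $w(\cA)$ to this base.
\end{proof}

If $\cA$ lies in the fibres, then $r\geq2n$. If equality holds, each reducible fibre has exactly one component outside $\cA$. The only extended Dynkin diagrams which become a sum of $A_2$'s on deleting one vertex are $\tilde A_2$ and $\tilde E_6$. Thus
\begin{equation}\label{types}
r=2n\quad\Longrightarrow\quad R=nA_2\ \text{ or }\ R=E_6+(n-3)A_2 .
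\end{equation}

\subsection{The canonical cover in characteristic two}\label{ss:cover}

Let $p=2$, let $S\to\PP^1$ be elliptic, and let $Y\to S$ be the canonical cover. We need its function field.

If $S$ is classical, choose $t$ with divisor $2H_1-2H_2$. Then $K(Y)=K(S)(s)$ with $s^2=t$, and $\eta=dt/t$ is a regular $1$-form.

Otherwise $\OO_H(H)$ is trivial. Lift a generator to local generators $g_i$ of $\OO_S(H)$. Since $h^0(H)=1$, the cocycle $g_i-g_j$ spans $H^1(\OO_S)$. After scaling, Frobenius multiplies its class by $\lambda=1$ if $S$ is ordinary, and by $\lambda=0$ if $S$ is supersingular. So there are regular functions $u_i$ such that $t=g_i^2+\lambda g_i+u_i$ is independent of $i$. This is a coordinate on the base with polar divisor $2H$. The cover is given by $z_i^2+\lambda z_i=u_i$. Hence $K(Y)=K(S)(s)$, where $s=z_i+g_i$ satisfies $s^2+\lambda s=t$. If $\lambda=0$, then $\eta=dt=du_i$ is regular.

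\begin{lemm}\label{cover}
\begin{enumerate}
\item[(a)] The local class of a smooth double fibre is split by $K(s)$.
\item[(b)] A smooth rational bisection has function field $K(s)$.
\item[(c)] Let $S$ be simply connected, and let $\Theta$ be a $(-2)$-curve meeting three disjoint $(-2)$-curves transversally. Then $\Theta$ lies in a non-reduced fibre of every elliptic fibration of $S$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) The cover is non-trivial on $H$. Indeed, $\OO_H(K_S)$ is non-trivial in the classical case. In the other cases $H^1(\OO_S)$ injects into $H^1(\OO_H)$, as $h^1(-H)=0$. So the preimage of $H$ is integral. It gives a fibre component of multiplicity one over the $s$-line, and hence a local section.

(b) The cover is trivial on a smooth rational curve. So $s$ restricts to a rational function on the bisection.

(c) The form $\eta$ pulls back to zero on every $(-2)$-curve, so it vanishes at the three intersection points. Then $\eta|_\Theta$ is a section of the conormal bundle $\OO(2)$ with three zeros, hence zero. But $\eta$ comes from a rational form without zeros on the base. So it vanishes along no horizontal curve and no component of a reduced fibre.
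\end{proof}

The divisor of $\eta$ is the biconductrix studied in \cite{ES}.

\subsection{Deformations}\label{ss:def}

Let $\Lambda$ be the ring of Witt vectors of $k$, or $k$ itself if $p=0$. Let $\cH/\Lambda$ be the Hilbert scheme of pairs $(S,\cA)$ with $n$ cusps, where $S\subset\PP^N$ is embedded by a complete linear system without higher cohomology. The normal bundle $\mathcal N$ of $S$ has $h^2(\mathcal N)=0$ and $\chi(\mathcal N)=g-\chi(T_S)=g+10$. The normal bundle of each curve of $\cA$ in $S$ has $h^0=0$ and $h^1=1$. By \cite[\S I.2]{Ko}, the complete local rings of $\cH$ at $k$-points therefore have the form
\begin{equation}\label{hull}
\Lambda[[x_1,\dots,x_l]]/(f_1,\dots,f_{l'}),\qquad l-l'=g+10-2n .
\end{equation}

\begin{lemm}\label{lower}
Every pair $(S,\cA)$ is a specialisation of a pair in the same class with $\tau\geq10-2n-\eps$. If $S$ is supersingular, it is also a specialisation of a non-ordinary pair and of a non-classical pair, both with $\tau\geq10-2n$.
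\end{lemm}

\begin{proof}
For $p\neq2$ use \eqref{orbit} and \eqref{hull}. Let $p=2$. In a family of Enriques surfaces, $\Pic^\tau$ is finite flat of order two \cite[\S4]{Li}. By the Oort--Tate classification it is given, locally on $\cH$, by functions $a,b$ with $ab=2$. The non-ordinary and non-classical loci of $\cH_k$ are the zero sets of $a$ and $b$ in $\cH$, and the supersingular locus is their intersection. By \eqref{hull}, their components have dimension at least $g+10-2n$, respectively $g+9-2n$.
\end{proof}

\section{The families of Enriques surfaces with cusps}\label{s:fam}

We first count the moduli of the Jacobians, and then those of the torsors.

\subsection{The Jacobians}

The rational elliptic surfaces with $R=4A_2$ have full $3$-torsion. So they exist only for $p\neq3$, and they are pulled back from the Hesse pencil $X_{3,3,3,3}$. The Euler number shows that the base change has degree one. The lattice $E_6+A_2$ is realised in every characteristic by
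\[
X_{4,3,1}:\quad y^2+xy+ty=x^3 .
\]
For $p=2$ this has $j=1/(t^4+t^3)$. The Hesse pencil then reads $y^2+txy+(t^3+1)y=x^3$. It has $j=t^{12}/(t^3+1)^3$, one supersingular fibre and no additive fibre.

Consider pairs $(J,u)$ of a rational elliptic surface with section and a point $u\in\PP^1$ with smooth fibre $J_u$. Call a pair \emph{generic} if $\tau(J,u)=9-r$. For $p=2$, call it \emph{ss-generic} if $J_u$ is supersingular and $\tau(J,u)=8-r$.

\begin{lemm}\label{jac}
We have $\tau(J,u)\leq9-r$, and $\tau(J,u)\leq8-r$ if $J_u$ is supersingular. For $R$ in \eqref{table}:
\begin{enumerate}
\item[(a)] Generic pairs exist and are all conjugate. For $p=2$ the same holds for ss-generic pairs.
\item[(b)] $J$ has no section of order two.
\item[(c)] Let $p=2$. A generic pair has $dj\neq0$. If $R=nA_2$, then generic and ss-generic pairs have no additive fibre.
\end{enumerate}
\end{lemm}

\begin{proof}
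The surface $J$ is the blow-up of $\PP^2$ in nine points of the cubic $J_u$. Giving these points amounts to giving the restriction map $\vartheta:E_8\to\Pic^0(J_u)$ on the orthogonal complement of section and fibre. Every homomorphism $\vartheta$ occurs, and $R$ is spanned by the roots in its kernel. The curve $J_u$ has at most one modulus, and none if it is supersingular. The group $\operatorname{Hom}(E_8/R,J_u)$ has dimension $8-r$. This gives the bounds.

The lattices in \eqref{table} embed uniquely in $E_8$ up to isometry. In the order listed, the quotients $E_8/R$ are
\[
\ZZ^6,\quad\ZZ^4,\quad\ZZ^2\oplus\ZZ/3,\quad\ZZ^2,\quad(\ZZ/3)^2,\quad\ZZ/3 .
\]
This proves (b). For $R=4A_2$, (a) is clear from the Hesse pencil. In the other cases the data consist of an elliptic curve, possibly with a point of order three, together with $8-r$ arbitrary points. Elliptic curves with a point of order three form the irreducible family $y^2+c_1xy+c_3y=x^3$. For $p=2$ its supersingular part is $c_1=0$. This proves (a).

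For $p=2$, these irreducible parameter spaces contain the Hesse pencil if $R=nA_2$, and so do their supersingular parts. They contain $X_{4,3,1}$ if $R\supset E_6$. Both $dj=0$ and the presence of an additive fibre are closed conditions, so (c) follows.
\end{proof}

\subsection{Frobenius descent}\label{ss:frob}

Let $p=2$ and $s^2=t$. The invariant vector field $D$ dual to $\omega$ satisfies $D^2=a_1D$. Let $\partial$ be the derivation of the function field of $E\otimes K(s)$ which extends $d/ds$ and kills the function field of $E$.

Let $X$ be a torsor with a $K(s)$-point. Taking this point as origin, identify $X\otimes K(s)$ with $E\otimes K(s)$. The extension of $d/ds$ which kills the function field of $X$ differs from $\partial$ by a regular vector field on this curve. So it equals $\partial+\phi D$ with $\phi\in K(s)$. Its square is zero, which means that
\begin{equation}\label{ode}
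d\phi/ds=a_1\phi^2 .
\end{equation}
Conversely, each solution of \eqref{ode} defines a torsor $X_\phi$ by descent, and $\phi\mapsto[X_\phi]$ is additive. The same applies over $K((t))$.

\begin{lemm}\label{pole}
Let $J_0$ be smooth and let $\phi\in K((s))$ satisfy \eqref{ode}. If $\phi$ is regular, then $X_\phi$ is trivial. If $\phi$ has a pole of order $m>0$, then $X_\phi$ has a double fibre with $\delta=m$.
\end{lemm}

\begin{proof}
If $\phi$ is regular, the smooth model over $K[[s]]$ descends to a smooth model over $K[[t]]$, which has a section.

Otherwise $V=s^m(\partial+\phi D)$ is a nowhere vanishing vector field on the smooth model, tangent to the special fibre. The quotient is therefore regular. Its special fibre is $2H$ with $H$ smooth, and a local equation $h$ of $H$ is a unit multiple of $s$.

Let $x$ be a fibre coordinate with $\partial x=0$. Then $h,x^2$ are local coordinates on the quotient. The derivative of $s$ with respect to $x$ at constant $h$ is $Vs/Vx$. Hence
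\[
(Dh)\,dt\wedge\omega=dt\wedge dh=(Vs/Vx)^2\,d(x^2)\wedge dh .
\]
Both $Vs/Vx$ and $Dh=\phi^{-1}\partial h$ vanish to order $m$ along $H$. Thus $\delta=m$.
\end{proof}

By additivity, the local class of $X_\phi$ at a smooth fibre determines, and is determined by, the polar part of $\phi$.

\subsection{The double fibres}

\begin{lemm}\label{local}
Let an elliptic fibration of an Enriques surface $S$ with Jacobian $J$ have the double fibre $2H$ over $t=0$. Its local class is described as follows.
\begin{enumerate}
\item[(a)] If $p\neq2$, it is given by a point of order two of $\Pic^0(J_0)$.
\item[(b)] If $p=2$, $S$ is classical and $H$ is smooth, it is unique.
\item[(c)] If $S$ is ordinary, with canonical cover $s^2+s=c/t$, then $c$ determines it up to at most two choices. For smooth $H$, these correspond to the roots of
\[
z^2+z=c\,j'(0)/j(0).
\]
\item[(d)] If $S$ is supersingular and $H$ is smooth, the possible classes are in bijection with a parameter $\alpha\in K^*$.
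\item[(e)] If $H$ is additive, it is determined by a point of a variety depending only on $J$ and the fibre. This variety has dimension at most $2$, and at most $1$ if $S$ is classical or $a_1\not\equiv0$.
\end{enumerate}
Conversely, at a smooth fibre allowed by \eqref{double}, all classes in {\rm(a)--(d)} exist. They have $\delta=1,1,2,2$, respectively.
\end{lemm}

\begin{proof}
Part (a) is the tame case of Ogg--Shafarevich theory.

(b), (d) By Lemma \ref{cover}(a) the class is some $X_\phi$, where $\phi$ has a pole. If $a_1(0)\neq0$, then \eqref{ode} forces the polar part $1/(a_1(0)s)$. It is realised by $\phi=1/(a_1s)$. In case (d) we have $a_1(0)=0$ and $\delta=2$, so the pole is double by Lemma \ref{pole}. Then \eqref{ode} forces the polar part $\alpha s^{-2}+a_1'(0)\alpha^2s^{-1}$. It is realised by $\phi=\alpha/(t+\alpha a_1s)$.

(c) Let $L=K((1/s))$, with valuation ideal $\mathfrak m$ and Galois group $G=\langle\sigma\rangle$ over $K((t))$. The K3 cover has no multiple fibre, so the class lies in $H^1(G,E(L))$. In the multiplicative case, Tate's uniformisation and Hilbert 90 embed this group into $H^2(G,\ZZ)=\ZZ/2$.

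Let $H$ be smooth. The class is given by a point $P\in E(L)$ with $\sigma P=-P$. The covering involution acts on the special fibre as translation by the reduction of $P$. It is free precisely when this reduction is the point of order two. For any such $P$ the quotient map is \'etale, and $dt$ has a double zero at $s=\infty$, so $\delta=2$.

The formal group of $E$ over $K[[t]]$ is multiplicative. By Hilbert 90, $H^1(G,1+\mathfrak m)=\ZZ/2$, generated by $\sigma(s)/s=1+1/s$. Also $H^2(G,1+\mathfrak m)=0$, since the norm is surjective. So exactly two classes have non-zero reduction. As $\sigma$ acts trivially modulo $\mathfrak m^2$, they are distinguished by $P\bmod\mathfrak m^2$.

Write $E$ as $y^2+xy=x^3+bx^2+q$ over $K[[t]]$, with $q=1/j$. Then $P=(t\xi,\ ts\xi+y_1)$ with $\xi,y_1\in K[[t]]$. Comparing coefficients of $1$ and $t$ gives
\[
y_1(0)^2=q(0),\qquad c\,\xi(0)^2+\xi(0)y_1(0)=q'(0).
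\]
Thus $P\bmod\mathfrak m^2$ is given by $z=c\,\xi(0)/y_1(0)$, which satisfies the stated equation.

(e) Let $X$ be the minimal model over $K[[t]]$, and $J^0$ the identity component of the N\'eron model. We use the two main results of Bertapelle and Tong \cite{BT}. First, the class of $X$ is determined by the extension of Serre pro-algebraic groups
\[
0\to\ZZ/2\to\Pic^0(X)\to J^0(K[[t]])\to0,
\]
whose kernel is generated by $\OO(H)$. Second, the kernel of restriction to $\psi(m)H$ maps onto the kernel of reduction modulo $t^m$. Here $\psi(m)$ is the least $i$ with $h^1(\OO_{iH})=m$, so $\psi(1)=1$ and $\psi(2)\geq2$.

Hence, if $\OO(H)$ is non-trivial on $\psi(m)H$, the extension is pulled back from $U_m=J^0(K[t]/t^m)$. In the classical case this holds for $m=1$. In the supersingular case it holds for $m=2$: since $h^1(-H)=0$ and $h^0(H)=1$, every section of $\OO_{2H}(H)$ vanishes on $H$.

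The group $U_m$ is connected and unipotent of dimension $m$. Its extensions by $\ZZ/2$ are the $2$-torsion points of its Serre dual, a connected perfect unipotent group of dimension $m$ whose formation commutes with extension of the ground field \cite[\S1]{Be}.

It remains to see that $2U_2\neq0$ if $a_1\not\equiv0$, for then this $2$-torsion has dimension at most one. The linear form $a_1$ has a simple zero. Modulo $t^2$, the scheme $J^0$ is an affine line, and doubling is given by $t$ times a polynomial. This polynomial is non-zero, because doubling in the formal group is $T\mapsto a_1T^2+\cdots$.
\end{proof}

\subsection{Counting moduli}

\begin{prop}\label{count}
If $S$ has an elliptic fibration with root lattice $R$ of rank $r$, then $\tau(S)\leq10-r-\eps$. Let $R$ be in \eqref{table}, and fix the class of $S$.
\begin{enumerate}
\item[(a)] Up to conjugacy, exactly one surface $S_R$ attains the bound with a fibration whose double fibres are smooth.
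\item[(b)] If the bound is attained and a double fibre is singular, then $S$ is simply connected and $R\supset E_6$.
\item[(c)] If the bound is attained, $p=2$ and $R=nA_2$, then all reducible fibres are reduced.
\end{enumerate}
\end{prop}

\begin{proof}
Mark a sufficiently generic point $u$ of the base. By \S\ref{ss:tau} and \eqref{OS},
\begin{equation}\label{kappa}
\tau(S)+1\leq\tau(J,u)+\kappa,
\end{equation}
where $\kappa$ is the number of parameters needed for the positions and local classes of the double fibres. The position of a singular fibre costs nothing. So Lemma \ref{local} gives $\kappa\leq2$ in all cases. Let $S$ be supersingular. If $a_1\not\equiv0$, the double fibre lies at the zero of $a_1$, and $\kappa\leq1$. If $a_1\equiv0$, then $J_u$ is supersingular. The bound now follows from Lemma \ref{jac}.

In case of equality, $\kappa$ is maximal and $(J,u)$ is generic, except that it is ss-generic if $S$ is supersingular and $a_1\equiv0$. If $S$ is not simply connected, maximality of $\kappa$ puts the double fibres at generic positions, so they are smooth. Together with Lemma \ref{jac}(c) and \eqref{double}, this gives (b) and (c).

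For (a), we list the data for which equality holds.
\begin{itemize}
\item For $p\neq2$: a generic pair $(J,u)$ and a generic point of $C\times C$. Here $C$ is the curve of points of order two, which is irreducible by Lemma \ref{jac}(b).
\item In the classical class: a generic pair and two generic positions.
\item In the ordinary class: a generic pair, a generic position and a generic $z$. These determine $c$, since $dj\neq0$.
\item In the supersingular class, use the position $v$ of the double fibre instead of $u$. Then $\tau(S)\leq\tau(J,v)+1$. So the data are an ss-generic pair $(J,v)$ and a generic $\alpha$.
\end{itemize}
In each case all such data are conjugate. By \eqref{OS} and Lemma \ref{local} they define an Enriques surface, whose class is read off from \eqref{double}. The marked fibration recovers the data up to finitely many choices; in particular $c$ comes from the unique \'etale double cover. Hence this surface attains the bound.
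\end{proof}

\begin{lemm}\label{qe}
If $n\geq1$ cusps lie in the fibres of a quasi-elliptic fibration, then $\tau(S)<10-2n-\eps$.
\end{lemm}

\begin{proof}
By \eqref{types}, $n\leq3$, since the fibres $\tilde A_2$ and $\tilde E_6$ do not occur. By Ito's classification \cite{It} (see also \cite[\S7]{KS}), the Jacobians whose fibres contain a cusp have reducible fibres
\[
I_0^*+4\,III,\quad I_2^*+2\,III,\quad I_0^*+I_0^*,\quad I_4^*,\quad III^*+III,\quad II^*.
\]
They have at most one modulus, and the last three have none. By \cite[Thm.~1.2]{KS}, the Enriques torsors of a fixed Jacobian have at most $4-\eps$ moduli, and at most $3-\eps$ if there are at most two reducible fibres. So $\tau(S)\leq5-\eps$, which suffices for $n\leq2$. The first three configurations do not contain three cusps, so for $n=3$ we get $\tau(S)\leq3-\eps$.
\end{proof}

\subsection{Fibres of type $IV^*$}

Proposition \ref{count}(b) leaves room for further families with additive double fibres. We exclude them by changing the fibration.

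\begin{prop}\label{unique}
Let $S$ have an elliptic fibration with root lattice $R$ in \eqref{table}, and let $\tau(S)=10-2n-\eps$. Then $S$ is conjugate to $S_R$.
\end{prop}

\begin{proof}
We may assume that $S$ is simply connected and $R\supset E_6$. Let $e$ be the class of a half-fibre, $\Theta$ the central curve of the $IV^*$ fibre, and $\cA$ a configuration of $n$ cusps in the fibres.

\emph{Step 1: some elliptic fibration with root lattice $R$ has a smooth rational bisection.} Since $e^\perp/\ZZ e\cong E_8$, the span $M$ of $\cA$ lies in a sublattice $4A_2$ of $e^\perp$. By \eqref{plane} there is a primitive effective isotropic $f\in M^\perp$ with $e.f\in\{1,3\}$.

Apply Lemma \ref{reflect} to $f$. The fibration of $w(f)$ is elliptic by Lemma \ref{qe}, and its root lattice has rank $2n$ by Proposition \ref{count}. This lattice is not $nA_2$, by Lemma \ref{cover}(c) and Proposition \ref{count}(c). By \eqref{types} it is $R$.

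Each reducible fibre of the first fibration has just one component outside $\cA$, and $f$ is positive on that component. In particular $\Theta.f>0$, whereas $\Theta.w(f)=0$ by Lemma \ref{cover}(c). A $W$-orbit contains only one nef class, so $f$ is not nef. Choose a $(-2)$-curve $C$ with $C.f<0$. It is not a fibre component, so $C.e>0$. The projection of $C$ to the plane spanned by $e$ and $f$ has square
\[
2(C.e)(C.f)/(e.f)\geq C^2=-2 .
\]
Thus $(C.e)\,|C.f|\leq3$, and $C.e=1$ or $C.f=-1$. In the first case $C$ is a bisection. In the second, $-w(C)$ is a non-negative combination of $(-2)$-curves with $-w(C).w(f)=1$. One of them is a bisection of the second fibration.

\emph{Step 2: such a fibration has smooth double fibres.} Let $B$ be the bisection, and put the $IV^*$ fibre at $t=\infty$. We may then assume $a_1=1$ or $a_1=0$. By Lemma \ref{cover}(b), the torsor is $X_\phi$ for some $\phi\in K(s)$, with $B$ as origin. Suppose that a double fibre is singular.

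Let $a_1=1$. By \eqref{ode}, all finite poles of $\phi$ are simple with residue $1$. Subtracting the solutions $1/(s-s_i)$ leaves a polynomial solution, which must vanish. So $\phi$ is determined by its poles. By Lemma \ref{pole}, these lie at singular fibres of $J$ or at smooth double fibres. Hence \eqref{kappa} holds with $\kappa\leq1$ in the classical case, and with $\kappa=0$ in the supersingular case. This contradicts the value of $\tau(S)$.

Let $a_1=0$. As the bound is attained, $S$ is supersingular and $\kappa=2$. There is no smooth double fibre, so $\phi$ has no pole at a smooth fibre. The derivation $\partial$ is tangent to the origin and agrees with $\phi D$ on $K(S)$. So the inclusion $B\subset S$ takes $d/ds$ to $\phi D$. As $B$ is smooth and $D$ is regular along the smooth fibres, $\phi$ has no zero at a smooth fibre either. It is therefore determined by a scalar and countably many choices. So $\kappa\leq1$, a contradiction.

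Now Proposition \ref{count}(a) applies.
\end{proof}

\subsection{3-divisible sets}\label{ss:codes}

For a configuration $\cA$, put
\[
C_+=\ker\bigl(M/3M\to\Pic(S)/3\bigr).
\]
Assume that $S$ is not simply connected, so that $Y$ is a K3 surface. Each cusp has two disjoint lifts to $Y$, with curves $C^+$ and $C^-$. The differences $C^+-C^-$ span a lattice $M_-\cong nA_2(2)$ in the anti-invariant part $\Pic(Y)^-$. Put
\[
C_-=\ker\bigl(M_-/3M_-\to\Pic(Y)/3\bigr).
\]

\begin{lemm}\label{minus}
Let $n\geq3$, and let $\cA$ lie in the fibres of an elliptic fibration with $r=2n$. Then $C_-\neq0$ if and only if $R\supset E_6$.
\end{lemm}

\begin{proof}
By \eqref{double}, a fibre of type $IV^*$ is not double, so it splits on $Y$. The difference of the two preimages is linearly trivial. Modulo $3$ it is a non-zero element of $M_-/3M_-$, supported on the three cusps of the fibre.

Let $R=nA_2$, and let a divisor $Z\in M_-$ satisfy $Z\sim3Z_1$. On the generic fibre of $Y$, the class $Z_1$ gives an anti-invariant point of $E[3]$. But $E$ has a rational point of order three, so Galois acts unipotently on the points of $E[3]$. Hence the anti-invariant point is zero, and we may take $Z_1$ vertical. Then $Z-3Z_1$ is a combination of fibres. Each fibre is reduced and has a component outside the preimage of $\cA$. So the coefficients of the fibres are divisible by $3$, and $Z\in3M_-$.
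\end{proof}

\begin{lemm}\label{distinct}
In a given class, surfaces $S_R$ with different $R$ are not conjugate.
\end{lemm}

\begin{proof}
We need only compare $R=nA_2$ with $E_6+(n-3)A_2$. For simply connected surfaces, use Lemma \ref{cover}(c) and Proposition \ref{count}(c).

Otherwise we claim that the K3 cover $Y$ of $S=S_R$ has $\rho(Y)\leq10+2n$. A K3 surface in characteristic zero or of finite height satisfies $\tau\leq20-\rho$. Indeed, a basis of its Picard group remains independent in $H^1(\Omega^1)$ \cite[Prop.~10.3]{GK}, and so imposes $\rho$ independent conditions on deformations. For $p=2$, the surface $Y$ is ordinary \cite[Thm.~2.7]{Cr}. Its automorphisms descend to any algebraically closed field of definition, so $\tau(Y)\geq\tau(S)$. The claim follows.

For $p\neq2$, let $Y'$ be the quadratic twist of $J$ by $q=(t-t_1)(t-t_2)$, where $t_1,t_2$ are the positions of the double fibres. It is a K3 surface with two fibres $I_0^*$, and $\rho(Y')=\rho(Y)$ by the Shioda--Tate formula. Its fibration determines $S$ up to finitely many choices, so $\tau(Y')\geq\tau(S)$. It remains to show that $Y'$ is ordinary for $p>2$.

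Let $\sum_{i<p}h_it^i$ be the Hasse invariant of $J$. It is non-zero, as $J_u$ is ordinary. The Hasse invariant of $Y'$ is the coefficient of $t^{p-1}$ in $q^{(p-1)/2}\sum h_it^i$. Here each $h_i$ is multiplied by a non-zero form of degree $i$ in the generic elements $t_1,t_2$. So the sum is non-zero, and the claim is proved.

If $S$ carried fibrations of both kinds, both lattices $M_-$ would have finite index in $\Pic(Y)^-$. They are isometric, so the indices would be equal. By Lemma \ref{minus}, exactly one of them is divisible by $3$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $S$ have $n$ cusps. By Lemma \ref{reflect}, some genus one fibration has $n$ cusps in its fibres. Proposition \ref{count} and Lemma \ref{qe} give
\begin{equation}\label{upper}
\tau(S)\leq10-2n-\eps .
\end{equation}
In case of equality the fibration is elliptic with $r=2n$. Then $R$ is in \eqref{table} by \eqref{types}, and $S$ is conjugate to $S_R$ by Proposition \ref{unique}.

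By Lemma \ref{lower}, every surface with $n$ cusps is therefore a specialisation of some $S_R$ in its class. These surfaces have equal numbers of moduli and are not conjugate, so none specialises to another. The last assertion follows from the second part of Lemma \ref{lower}, because by \eqref{upper} the two pairs provided there are not supersingular. \qed

\medskip
Corollary \ref{four} follows at once. Its families have the same description as $\mathcal F_{3,3,3,3}$ and $\mathcal F_{4,3,1}$ in \cite{RS}:

\begin{prop}
Let $R=4A_2$ or $E_6+A_2$. Every Enriques surface with an elliptic fibration of root lattice $R$ is a specialisation of the surface $S_R$ of its class. A simply connected surface never has fibrations of both kinds.
\end{prop}

\begin{proof}
We may assume $p\neq3$. By Lemma \ref{lower}, the surface and four cusps in its fibres deform over a discrete valuation ring to a surface with $\tau=2-\eps$. After a finite extension $\OO(H)$ lifts \cite[\S4]{Li}. It stays nef, so its square has two sections on both fibres, and the fibration extends. By Proposition \ref{unique}, it suffices to see that the root lattice is unchanged.

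A fibre $IV^*$ specialises to a fibre with a component of multiplicity at least $3$. No torsor of the Hesse pencil with only double fibres has such a component. Conversely, let the generic Jacobian be the Hesse pencil. After a finite extension, the local system of the groups $H^1(\,\cdot\,,\ZZ/3)$ of the smooth fibres is generically constant. Its base is normal, so it is constant. Then the special Jacobian has full $3$-torsion too.

The last claim follows from Lemma \ref{cover}(c), since by \eqref{double} the fibres $I_3$ are reduced.
\end{proof}

\section{The fundamental groups}\label{s:pi}

Put $S^\circ=S\setminus\cA$, and let $\bar S$ be the contraction of $\cA$. The local fundamental group of a cusp is trivial for $p=3$. Otherwise it is $\ZZ/3$, with smooth universal cover \cite{A2}. So $\pi_1(S^\circ)=\pi_1(S)$ for $p=3$, and we assume $p\neq3$ in this section. We count Euler numbers, as is done over $\mathbb C$ in \cite{KZ}.

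\begin{lemm}\label{pi}
The order of $\pi_1(S^\circ)$ divides $2$, $6$ or $18$ according as $n\leq2$, $n=3$ or $n=4$. If $S$ is simply connected, then $\pi_1(S^\circ)\cong C_+$. Otherwise
\[
\pi_1(S^\circ)\cong C_+\times(C_-\rtimes\ZZ/2),
\]
where $\ZZ/2$ acts by $-1$.
\end{lemm}

\begin{proof}
Take a connected Galois cover of $S^\circ$ of degree $d$. Let $Z$ be the minimal resolution of the normalisation of $\bar S$ in it, and let $m\leq n$ be the number of cusps over which it ramifies. All stabilisers have order prime to $p$. By Deligne's theorem \cite{Il}, the Euler number of the open cover is therefore $d\,e(S^\circ)=d(12-3n)$. Since $K_Z\equiv0$, we have $\chi(\OO_Z)\leq2$ and
\[
12\chi(\OO_Z)=d(12-3n)+3d(n-m)+dm/3 .
\]
That is, $d(9-2m)=9\chi(\OO_Z)$. So $m\in\{0,3,4\}$, and $d$ divides $2$, $6$ or $18$, respectively.

The kernel of $\pi_1(S^\circ)\to\pi_1(S)$ is generated by elements of order three. Hence it is the normal Sylow $3$-subgroup, and it is elementary abelian. It is the fundamental group of the preimage of $S^\circ$ in the universal cover of $S$. By Kummer theory, its dual consists of the $3$-divisible combinations of the removed curves, taken modulo $3$. This is $C_+$ if $S$ is simply connected. Otherwise it is $C_+\oplus C_-$, the summands being the eigenspaces of the covering involution.
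\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
For $n=4$ we have $C_+\neq0$ by \eqref{plane}. So Lemma \ref{pi} leaves only the listed groups. To realise them we use fibrations with $R=4A_2$ and $R=E_6+A_2$. These exist over $k$ in every class, by \eqref{OS} and Lemmas \ref{jac} and \ref{local}.

Let $R=4A_2$; here we follow \cite[\S3.2]{RS}. Choose $L\in\Num(S)$ with $L.e=1$, where $e$ is the class of a half-fibre. On each triangle $L$ has total degree $\mu\in\{1,2\}$. Adding components to $L$, we can arrange the degrees $(\mu,0,0)$. Let $\cA_0$ consist of the eight curves of degree zero. Then $M^\perp\cong U$, so $|C_+|=9$.

Obtain $\cA_1$ from $\cA_0$ by choosing another pair of curves in one triangle. Suppose that $L'$ is orthogonal to $\cA_1$, with $L'.e=1$. Then $L-L'\in e^\perp$ has degrees $(\mu,-\mu,0)$ on that triangle and zero on the others. So $(L-L')^2=-2\mu^2/3$, which is absurd. Hence $|C_+|=3$ for $\cA_1$.

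Both configurations have $C_-=0$ by Lemma \ref{minus}. They give $\ZZ/6\times\ZZ/3$ and $\ZZ/6$, or $(\ZZ/3)^2$ and $\ZZ/3$ if $S$ is simply connected. By integrality, a non-zero element of $C_+$ involves exactly three cusps. These three cusps of $\cA_1$ give $\ZZ/6$, respectively $\ZZ/3$. Any other three give $\pi_1(S)$.

Finally let $R=E_6+A_2$ and $\pi_1(S)=\ZZ/2$. By the proof of Lemma \ref{minus}, the three cusps in the $IV^*$ fibre have $C_-\neq0$. They give $\mathfrak S_3$, and all four cusps give $\mathfrak S_3\times\ZZ/3$.
\end{proof}

\section{Moduli in mixed characteristic}\label{s:mod}

Liedtke proved that all Enriques surfaces lift to characteristic zero \cite{Li}. Our bound shows that they lift together with their cusps.

\begin{thm}
Let $p>0$. The scheme $\cH$ of \S\ref{ss:def} is flat over $\Lambda$ and a local complete intersection along its special fibre. In particular, every pair $(S,\cA)$ over $k$ lifts to a finite extension of $\Lambda$.
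\end{thm}

\begin{proof}
By \eqref{orbit} and \eqref{upper}, $\dim\cH_k\leq g+10-2n$. Hence $f_1,\dots,f_{l'},p$ is a regular sequence in \eqref{hull}.
\end{proof}

We end by explaining the drop to a single family in Corollary \ref{four}.

\begin{prop}
Let $p=3$, and let $S/k$ have an elliptic fibration with Jacobian $X_{4,3,1}$ and smooth double fibres. Then $S$ lifts to each of the two families with four cusps in characteristic zero.
\end{prop}

\begin{proof}
Consider the Weierstrass models $\mathcal W:y^2+xy+a_3y=x^3$ over $\Lambda$ with
\[
a_3=t\qquad\text{and}\qquad a_3=t-9t^2+27t^3 .
\]
Both reduce to that of $X_{4,3,1}$. The first has root lattice $E_6+A_2$ in characteristic zero. The second has discriminant $a_3^3(1-9t)^3$ and four fibres $I_3$. Let $\mathcal G$ be the smooth locus of $\mathcal W$ over $\PP^1$, a group scheme acting on $\mathcal W$.

Let $S_1$ arise from $S$ by contracting all but one simple component in each reducible fibre. Let $B\to\PP^1$ be the double cover branched at the double fibres, and lift it to $\Lambda$. The \'etale double cover of $S_1$ is the twist of $\mathcal W\times_{\PP^1}B_k$ by a $\ZZ/2$-equivariant $\mathcal G$-torsor. The obstructions to lifting this torsor lie in $H^2(B_k,\operatorname{Lie}\mathcal G)^{\ZZ/2}=0$. Twisting $\mathcal W$ by the lifts and dividing by the free involution gives a formal lift of $S_1\to\PP^1$. It is algebraic because $H^2(\OO_{S_1})=0$.

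Near its singular points, this lift is formally isomorphic to $\mathcal W$ over $\PP^1$. After a finite extension of $\Lambda$ it has a simultaneous resolution \cite{A1}. This is a lift of $S$ whose generic fibre has a fibration with root lattice $E_6+A_2$, respectively $4A_2$.
\end{proof}

\end{document}
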